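\documentclass{article}
\usepackage[a4paper,hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\av{\langle}{\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
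\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\begin{document}

\title{The critical dimension for absolute continuity of solutions to
  reaction-diffusion equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider a stochastic reaction-diffusion equation on the
  $d$-dimensional torus, driven by multiplicative noise with
  trace-class covariance $(I-\Delta)^{-r}$. The law of the solution at
  a fixed time, as a function on a compact set $K$, is compared with
  the law of an explicit pointwise transform of a Gaussian field. Let
  $d_*=\min(2r+2-d,4)$. We prove that the two laws are equivalent if
  the upper box dimension of $K$ is less than $d_*$. They are mutually
  singular if $K$ has positive $d_*$-dimensional Hausdorff measure and
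  the diffusion coefficient has non-zero derivative almost everywhere.
  For such coefficients, the law of the whole solution profile and any
  invariant measure are therefore equivalent to the transformed
  Gaussian law exactly when $d\leq2$, or $d=3$ and $r>2$.
\end{abstract}

\section{Introduction}
Let $\T=(\R/2\pi\mathbb{Z})^d$, $d\geq1$, and $A=I-\Delta$. We study
the stochastic reaction-diffusion equation
\begin{equation}
  \label{eq:u}
  du(t)+Au(t)\,dt=f(u(t))\,dt+\sigma(u(t))B\,dW(t),\qquad u(0)=u_0.
\end{equation}
Here $f$ is, for instance, a polynomial of odd degree with negative
leading coefficient, $\sigma$ is smooth, positive and of linear
growth, and $W$ is a cylindrical Wiener process on $L^2(\T)$. We take
$B=A^{-r/2}$ with $r>d/2$, which is the condition for the noise to be
of trace class (see \S\ref{sec:WP} for the full hypotheses).

We ask on how large a set $u(t)$ can be observed before absolute
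continuity of its law is lost. On infinite sets the natural substitute
for Lebesgue measure is the invariant measure
$\mu=\mathcal{N}(0,\frac12A^{-r-1})$ of the linear equation. Since the
small-scale oscillations of $u(t)$ are proportional to $\sigma(u(t))$,
the field to be compared with $\mu$ is the Lamperti transform
$v=\Phi(u)$, where $\Phi(z)=\int_0^z dy/\sigma(y)$. Set
\[
  H:=r+1-\frac d2>1,\qquad \kappa:=\min(H,2),\qquad d_*:=2\kappa,
\]
so that $H$ is the spatial H\"older exponent of the solution. Our
answer, theorem~\ref{thm:main}, is the following for an arbitrary
compact set $K\subset\T$.
\begin{itemize}
\item If the upper box dimension of $K$ is less than $d_*$, the law of
  $v(t)|_K$ is \emph{equivalent} to the marginal of $\mu$ on $C(K)$.
\item If $K$ has positive $d_*$-dimensional Hausdorff measure and
  $\sigma'\neq0$ almost everywhere, these two laws are \emph{mutually
  singular}.
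\end{itemize}
The critical dimension itself is thus covered. Taking $K=\T$ one finds
equivalence for every $r>d/2$ if $d\leq2$, a transition at $r=2$ if
$d=3$, and singularity for every $r$, however large, if $d\geq4$.

The starting point of this work is the theorem of Marinelli and
Quer-Sardanyons \cite{MQ}, which gives a density for the single random
variable $u(t,x)$ for equations like \eqref{eq:u} on bounded domains.
Their example of an admissible $B$ is a negative power of the elliptic
operator. Other results for non-Lipschitz drifts are in \cite{MNQ,ST}.
For heat equations with multiplicative noise, densities are also known
at finitely many points \cite{BP,CHN,CH} and, in dimension one, for
the supremum \cite{KSTZ}. All these results concern finite-dimensional
laws.

Laws in function space have been studied mostly for additive noise.
Equivalence to a Gaussian measure was obtained by the time-shifted
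Girsanov method in \cite{MS,MRS}. Coe, Hairer and Tolomeo \cite{CHT}
went beyond the range of that method for the two-dimensional
Navier--Stokes equations, using the antisymmetry of transport. Hairer,
Kusuoka and Nagoji \cite{HKN} proved singularity for a class of
singular equations with polynomial nonlinearities. For multiplicative
noise there is the special case $d=1$, $\sigma(u)=u$, $B=I$, where the
KPZ equation preserves Brownian motion \cite{FQ} (see \cite{GK} for
perturbations). We know of no earlier description of the null sets of
the law of $u(t)$, or of an invariant measure, for \eqref{eq:u} with
non-constant $\sigma$. Dimension four is a known threshold for the
equivalence of Gaussian Mat\'ern fields (see \cite{BK,Pil}), and a
related covariance effect is used in \cite{Coe} for nonlinear
Schr\"odinger flows.

The argument is organized as follows. In \S\ref{sec:WP} we show that
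$v$ solves an equation with additive noise and a drift that is
quadratic in $\nabla v$. At scale $\ell$ this drift perturbs the
Gaussian field by a relative amount $\ell$. A set of dimension $m$
contains about $\ell^{-m}$ cells, which suggests the threshold $m=2$.
The leading perturbation, however, is only a translation. What remains
is a skewness of order $\ell^H$ and a strain of order $\ell^2$, and
these account for the value of $d_*$.

In \S\ref{sec:eq} we absorb the translation into an adapted rotation
of the noise, and the remainder into a Girsanov drift supported in its
effect near $K$. Besides the ideas of \cite{MS,CHT} just mentioned, we
use a one-step approximation in the spirit of \cite{FP} and the
conversion of a martingale error into a drift from \cite{EMZ}. In
\S\ref{sec:sing} we detect the skewness or the strain by sums of
Hermite polynomials, as is done in \cite{HKN} for other equations.
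These sums are evaluated by Malliavin calculus. A geometric lemma
shows that no set of positive $d_*$-dimensional measure can make the
leading coefficient vanish. The conclusions are drawn in
\S\ref{sec:main}.


\section{Well-posedness and reduction to additive noise}
\label{sec:WP}

\subsection{Preliminaries}
We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$. Let
$(\Pi_i)_{i\geq0}$ be the Littlewood--Paley blocks on $\T$. For
$\beta>0$ set $\norm{z}_\beta:=\sup_i2^{i\beta}\norm{\Pi_iz}_{C^0}$,
which is equivalent to the H\"older norm if $\beta$ is not an integer.
Let $\cC^\beta$ be the closure of $C^\infty(\T)$ in this norm, and let
$E^p:=A^{-p/2}L^2$ be the Sobolev space of order $p$. Then
$E^{r+1}\hookrightarrow\cC^\alpha$ for $\alpha<H$. We set
$S(t):=e^{-tA}$ and $S*z(t):=\int_0^tS(t-s)z(s)\,ds$.

The next estimates are standard. See \cite[chapter~2]{BCD}, where (c)
is contained in lemma~2.100.

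\begin{lemma}
  \label{lm:std}
  Let $\beta>0$, $p\geq0$ and $0<\tau\leq1$.
  \begin{itemize}
  \item[\emph{(a)}]
    $\norm{S(\tau)z}_{\beta+p}\lesssim\tau^{-p/2}\norm{z}_\beta$ and
    $\norm{S*z(t)}_{\beta+2}\lesssim\sup_{s\leq t}\norm{z(s)}_\beta$.
    If $\beta$ is not an integer, then
    $\norm{S(\tau)z}_{C^j}\lesssim\tau^{-(j-\beta)^+/2}\norm{z}_\beta$.
  \item[\emph{(b)}]
    $\norm{yz}_\beta\lesssim\norm{y}_{C^0}\norm{z}_\beta
    +\norm{y}_\beta\norm{z}_{C^0}$. If $\phi$ is smooth, then
    $\norm{\phi(z)}_\beta\lesssim1+\norm{z}_\beta$, with a constant
    depending on $\phi$ and on a bound for $\norm{z}_{C^0}$.
  \item[\emph{(c)}] For a vector field $b$,
    \[
      2^{i\beta}\norm[\big]{[\Pi_i,b\cdot\nabla]z}_{C^0}\lesssim
      \norm{b}_{C^1}\norm{z}_\beta+\norm{b}_\beta\norm{z}_{C^1}.
    \]
  \end{itemize}
\end{lemma}

We take $W$ to be two-sided and define
\[
  X(t):=\int_{-\infty}^tS(t-s)B\,dW(s),\qquad X^0(t):=X(t)-S(t)X(0).
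\]
These Gaussian processes have continuous paths in $\cC^\alpha$ for
every $\alpha<H$. The law of $X(t)$ is $\mu$. For $t>0$ the law
$\mu_t$ of $X^0(t)$ is equivalent to $\mu$, by the Feldman--H\'ajek
theorem (see \cite{DZ}).

\subsection{The transformed equation}
The following hypothesis is in force throughout the paper.
\begin{hyp}
  \label{hyp:1}
  (a) $r>d/2$ and $u_0\in C(\T)$. (b) $f\in C^\infty(\R)$ has
  polynomial growth and $zf(z)\lesssim1+z^2$. (c)
  $\sigma\in C^\infty(\R)$ and $0<\sigma(z)\lesssim1+\abs{z}$.
\end{hyp}
\noindent By (c), $\Phi$ is a diffeomorphism of $\R$. Let
$q_0:=(2\pi)^{-d}\tr B^2$, define smooth functions $a$, $g$ by
\[
  a(\Phi(z)):=\sigma'(z),\qquad
  g(\Phi(z)):=\Phi(z)+\frac{f(z)-z}{\sigma(z)}-\frac{q_0}2\sigma'(z),
\]
and set $N(y):=a(y)\abs{\nabla y}^2+g(y)$. For $\alpha>1$ the map
$N\colon\cC^\alpha\to\cC^{\alpha-1}$ is smooth, and it is bounded on
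bounded sets together with its derivatives. One has
\[
  N'(y)z=b(y)\cdot\nabla z+c(y)z,\qquad b(y):=2a(y)\nabla y,\qquad
  c(y):=a'(y)\abs{\nabla y}^2+g'(y).
\]

\begin{prop}
  \label{prop:wp}
  Equation \eqref{eq:u} has a unique global mild solution with
  continuous paths in $C(\T)$, and it is a Markov process. For every
  $\alpha\in\mathopen]1,H[$ the process $v=\Phi(u)$ has paths in
  $C(]0,\infty[;\cC^\alpha)$ and solves, in the mild sense,
  \begin{equation}
    \label{eq:v}
    dv+Av\,dt=N(v)\,dt+B\,dW.
  \end{equation}
  If $v_0:=\Phi(u_0)\in\cC^\alpha$, this holds up to time zero.
\end{prop}
\begin{proof}
  The first assertion is classical (cf.~\cite{Cer,MQ}). Truncation
  gives a local solution, and It\^o's formula bounds
  $\E\norm{u(t)}_{L^p}^p$ for every $p\geq2$, uniformly in the
  truncation level. The maximal inequality for stochastic convolutions
  \cite[proposition~4.2]{NVW} then excludes explosion in $C(\T)$.

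  For $0\leq\eps<H-1$ and $q<\infty$, the operator $B$ is
  $\gamma$-Radonifying from $L^2$ to $A^{-\eps/2}L^q$. The same
  inequality, with $\eps=0$ and $q$ large, shows that $u$ is
  continuous in $\cC^\beta$ for all $\beta<1$. Hence $\sigma(u)$ is a
  multiplier on $A^{-\eps/2}L^q$ for small $\eps>0$, and a second
  application gives continuity in $\cC^{1+\eps/2}$. Now apply It\^o's
  formula to $\Phi(S(\delta)u)$, integrate against a smooth function,
  and let $\delta\to0$. Since
  $\Phi'(u)\Delta u=\Delta v+\sigma'(u)\abs{\nabla v}^2$, this gives
  \eqref{eq:v} in weak form, hence in mild form. By
  lemma~\ref{lm:std}(a), $v-X$ has one derivative more than $v$ at
  positive times. Iterating, we reach every $\alpha<H$. If
  $v_0\in\cC^\alpha$, each of these steps is valid up to time zero, as
  long as the exponent does not exceed $\alpha$.
\end{proof}

\begin{lemma}
  \label{lm:map}
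  Let $\alpha\in\mathopen]1,H[$, $t>0$ and
  $\cX:=C([0,t];\cC^\alpha)$. The set of $Y\in\cX$ for which
  $z=Y+S*N(z)$ has a solution $z\in\cX$ is open. The solution is
  unique and depends smoothly on $Y$. If $v_0\in\cC^\alpha$, the law
  of $v(t)$ has full support in $\cC^\alpha$.
\end{lemma}
\begin{proof}
  The operator $y\mapsto S*(N'(z)y)$ is a Volterra operator on $\cX$
  with kernel of norm $\lesssim(s-s')^{-1/2}$, so its spectral radius
  is zero. The first assertions follow from Gronwall's lemma and the
  implicit function theorem.

  The process $v$ corresponds to $Y=S(\cdot)v_0+X^0$. The support of
  this $Y$ is the set of all paths starting at $v_0$, because the
  Cameron--Martin space of $X^0$ contains all smooth paths starting at
  zero. Every $z\in\cX$ with $z(0)=v_0$ is the solution for such a
  path, namely for $z-S*N(z)$. The last assertion follows by
  continuity.
\end{proof}


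\section{Sets of subcritical dimension}
\label{sec:eq}
In this section $K$ is a compact set of upper box dimension less than
$d_*$. It will be useful to observe derivatives as well. We fix an
integer $0\leq n<H$ and set $\pi z:=(\nabla^jz|_K)_{j\leq n}$.

\begin{thm}
  \label{thm:eq}
  For every $t>0$ the law of $\pi v(t)$ is equivalent to $\pi_*\mu$.
\end{thm}

Choose $m<d_*$ such that the $\ell$-neighbourhood of $K$ has volume
$\lesssim\ell^{d-m}$ for $\ell\leq1$. As $m/2<\kappa$, there is a
non-integer $\alpha\in\mathopen]\max(1,n),H[$ such that
\[
  \eta:=\alpha+\bar\alpha>H+\frac m2,\qquad\text{where }
  \bar\alpha:=\min(\alpha,2).
\]
Let $0<\delta\leq t\leq1$ and $v_0\in\cC^\alpha$ with
$\norm{v_0}_\alpha\leq\Lambda$. Denote by $v^\delta$ the process that
equals $S(\cdot)v_0+X^0$ on $[0,t-\delta]$ and solves \eqref{eq:v} on
$[t-\delta,t]$. Thus $v^t=v$. Set
\[
  \Omega_\Lambda:=\Bigl\{\sup_{s\leq t}\norm{v^\delta(s)}_\alpha
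  <\Lambda\Bigr\},\qquad \tau:=t-s,\qquad\vartheta:=\min(\tau,\delta).
\]
Implicit constants in this section are deterministic. They may depend
on $\Lambda$ and $t$, but not on $\delta$ or $v_0$.

\subsection{Rotation of the noise}
Let $\xi$ be a white noise on $\T$, defined on an auxiliary
probability space with expectation $\E'$. Note that
$\norm{B\xi}_{\alpha-1}$ has finite moments of all orders. For a
bounded operator $M$ on $L^2$ put
\[
  [M]_\beta:=\sup_{i,x}2^{i\beta}
  \bigl(\E'\abs{\Pi_iM\xi(x)}^2\bigr)^{1/2}.
\]

\begin{lemma}
  \label{lm:dec}
  Let $z_0:=S(t)v_0+\delta N(S(t)v_0)$. There are predictable
  processes $O$, $R$, $M$, with $O_s$ an orthogonal operator on $L^2$,
  such that on $\Omega_\Lambda$
  \begin{equation}
    \label{eq:dec}
    v^\delta(t)=\int_0^tS(\tau)BO_s\,dW(s)
    +z_0+\int_0^tR_s\,ds+\int_0^tM_s\,dW(s),
  \end{equation}
  and, for every $\beta\geq\alpha-1$,
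  \begin{equation}
    \label{eq:RM}
    \norm{R_s}_\beta\lesssim\vartheta\,\tau^{(\eta-\beta-4)/2},\qquad
    [M_s]_\beta\lesssim\vartheta\,\tau^{(\eta-\beta-3)/2}.
  \end{equation}
\end{lemma}
\begin{proof}
  Once $\norm{v^\delta}_\alpha$ has reached $\Lambda$ we set $O=I$,
  $R=0$, $M=0$. We may therefore assume that
  $\norm{v^\delta(s)}_\alpha\leq\Lambda$.

  \medskip\noindent\textsc{Step 1.} For $s<t$ the process
  $y=y_s:=S(\tau)v^\delta(s)$ is a semimartingale in every Sobolev
  space, with
  \[
    dy=1_{\{\tau<\delta\}}S(\tau)N(v^\delta)\,ds+S(\tau)B\,dW.
  \]
  The process $y+\vartheta N(y)$ starts at $z_0$ and tends to
  $v^\delta(t)$ as $s\to t$. By It\^o's formula its differential is
  $R_s\,ds+(I+\vartheta N'(y))S(\tau)B\,dW$, where, with
  $\zeta:=S(\tau)B\xi$,
  \[
    R_s:=\frac\vartheta2\E'N''(y)(\zeta,\zeta)
    +1_{\{\tau<\delta\}}\Bigl(S(\tau)N(v^\delta)-N(y)
    +\tau N'(y)S(\tau)N(v^\delta)\Bigr).
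  \]
  Write $b=b(y)$, $c=c(y)$ and
  $L:=b\cdot\nabla+\frac12\operatorname{div}b$. Since $b$ is smooth,
  $L$ generates an orthogonal group on $L^2$: it acts by composition
  with the flow of $b$ and multiplication by the square root of the
  Jacobian. Define
  \[
    O_s:=e^{\vartheta L},\qquad
    M_s:=(I+\vartheta N'(y))S(\tau)B-S(\tau)BO_s.
  \]
  Then \eqref{eq:dec} holds, the integrals being convergent by
  \eqref{eq:RM}, which we now prove.

  \medskip\noindent\textsc{Step 2.} Let $z=S(\tau)\tilde z$ with
  $\norm{\tilde z}_{\alpha-1}\leq1$. By lemma~\ref{lm:std}(a), for
  $\beta\geq\alpha-1$,
  \begin{equation}
    \label{eq:yz}
    \begin{gathered}
      \norm{y}_{C^1}+\norm{z}_{C^0}\lesssim1,\qquad
      \norm{y}_{C^2}+\norm{z}_{C^1}\lesssim\tau^{(\bar\alpha-2)/2},\\
      \norm{y}_{\beta+1}+\norm{z}_\beta\lesssim
      \tau^{(\alpha-1-\beta)/2}.
    \end{gathered}
  \end{equation}
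  By lemma~\ref{lm:std}(b),
  \begin{align*}
    \norm{N'(y)z}_\beta&\lesssim\norm{z}_{\beta+1}
      +\norm{y}_{\beta+1}\norm{z}_{C^1},\\
    \norm{N''(y)(z,z)}_\beta&\lesssim\norm{z}_{C^1}
      \bigl(\norm{z}_{\beta+1}+\norm{y}_{\beta+1}\norm{z}_{C^1}\bigr).
  \end{align*}
  As $1<\bar\alpha\leq2$, it follows that
  \begin{equation}
    \label{eq:N}
    \norm{N(y)}_\beta+\norm{N'(y)z}_\beta+\norm{N''(y)(z,z)}_\beta
    \lesssim\tau^{(\eta-\beta-4)/2}.
  \end{equation}
  This bounds the first and the last term of $R_s$. For the remaining
  difference, set
  \[
    \Xi(y):=N'(y)Ay-AN(y)
    =\sum_kN''(y)(\partial_ky,\partial_ky)+N'(y)y-N(y).
  \]
  Differentiation of $S(\tau-\theta)N(S(\theta)v^\delta(s))$ with
  respect to $\theta$ gives
  \[
    S(\tau)N(v^\delta(s))-N(y)
    =\int_0^\tau S(\tau-\theta)\,\Xi(S(\theta)v^\delta(s))\,d\theta.
  \]
  We apply \eqref{eq:N} with $\theta$ in place of $\tau$, using the
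  exponent $\alpha-1$ for $\theta<\tau/2$ and the exponent $\beta$ for
  $\theta>\tau/2$. The $\norm{\cdot}_\beta$ norm of the integral is
  then bounded by a multiple of
  \[
    \tau^{(\alpha-1-\beta)/2}\int_0^{\tau/2}
    \theta^{(\bar\alpha-3)/2}\,d\theta
    +\int_{\tau/2}^\tau\theta^{(\eta-\beta-4)/2}\,d\theta
    \lesssim\tau\cdot\tau^{(\eta-\beta-4)/2}.
  \]
  This term is present only when $\vartheta=\tau$, so the estimate for
  $R$ follows.

  \medskip\noindent\textsc{Step 3.} Fix $i$ and $x$, and let
  $k:=\Pi_iS(\tau)B\delta_x$. Then $\Pi_i\zeta(x)=\av{k,\xi}$ and
  $\nabla\Pi_i\zeta(x)=-\av{\nabla k,\xi}$. Since
  $O_s^*=e^{-\vartheta L}$,
  \begin{align*}
    \Pi_iM_s\xi(x)
    &=\vartheta\bigl([\Pi_i,b\cdot\nabla]\zeta+\Pi_i(c\zeta)\bigr)(x)
      +\vartheta\av[\big]{Lk-b(x)\cdot\nabla k,\xi}\\
    &\quad-\av[\big]{(e^{-\vartheta L}-I+\vartheta L)k,\xi}.
  \end{align*}
  By lemma~\ref{lm:std}(b),(c) and \eqref{eq:yz}, the first term is
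  $\lesssim\vartheta2^{-i\beta}\tau^{(\eta-\beta-3)/2}
  \norm{B\xi}_{\alpha-1}$. For the other two, Plancherel's theorem
  gives, with $L^2$ norms and some $c'>0$,
  \begin{multline*}
    \norm{k}+\norm{\operatorname{dist}(\cdot,x)\nabla k}
    +\tau^{1/2}\norm{\nabla k}+\tau\norm{\nabla^2k}\\
    \lesssim2^{i(1-H)}e^{-c'\tau4^i}
    \lesssim2^{-i\beta}\tau^{(\alpha-1-\beta)/2}.
  \end{multline*}
  As $\norm{b}_{C^1}\lesssim\tau^{(\bar\alpha-2)/2}$, we obtain
  $\norm{Lk-b(x)\cdot\nabla k}\lesssim
  2^{-i\beta}\tau^{(\eta-\beta-3)/2}$. Finally,
  $\norm{b}_{C^j}\lesssim\tau^{-j/2}$ for $j\leq2$, whence
  \[
    \norm{(e^{-\vartheta L}-I+\vartheta L)k}
    \leq\tfrac12\vartheta^2\norm{L^2k}
    \lesssim\vartheta\bigl(\tau\norm{\nabla^2k}
    +\tau^{1/2}\norm{\nabla k}+\norm{k}\bigr).
  \]
  Since $\bar\alpha\leq2$, these bounds prove the estimate for $M$.
\end{proof}

\subsection{An entropy estimate}
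The remainder in \eqref{eq:dec} need not belong to the Cameron--Martin
space $E^{r+1}$. We modify it away from $K$ so that it does. Relative
entropy is denoted by $\Ent$.

\begin{prop}
  \label{prop:ent}
  There are $\eps>0$, independent of $\delta$ and $v_0$, and a
  $\cC^\alpha$-valued random variable $\tilde v$ such that
  $\pi\tilde v=\pi v^\delta(t)$ on $\Omega_\Lambda$ and
  \[
    \Ent\bigl(\operatorname{Law}(\tilde v)\,|\,\mu_t\bigr)
    \lesssim\norm{v_0}_\alpha^2+\delta^{2\eps}.
  \]
\end{prop}
\begin{proof}
  Take $\eps\in\mathopen]0,1/2[$ with $\beta:=\eta-2\eps>H+m/2$.
  Choose smooth functions $\chi_i$ equal to one near $K$, supported in
  the $2^{-i}$-neighbourhood of $K$, and such that
  $\norm{\chi_i}_{C^j}\lesssim2^{ij}$. For every $p\geq0$ and
  $\beta'>0$,
  \begin{equation}
    \label{eq:cut}
    \begin{split}
      \norm{\chi_i\Pi_iz}_{E^p}
      &\lesssim2^{i(p-\beta'-(d-m)/2)}\norm{z}_{\beta'},\\
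      \norm{\chi_i\Pi_iM}_{\mathrm{HS}(L^2,E^p)}
      &\lesssim2^{i(p-\beta'-(d-m)/2)}[M]_{\beta'}.
    \end{split}
  \end{equation}
  Indeed, $\nabla^j\Pi_iz$ is the convolution of $\Pi_iz$ with a
  kernel of $L^1$ norm $\lesssim2^{ij}$, and $\supp\chi_i$ has volume
  $\lesssim2^{-i(d-m)}$. This proves \eqref{eq:cut} for integer $p$,
  and the general case follows by interpolation.

  For $0\leq s<t$ define
  $J_s\colon E^{r+1}\to\fH_t:=L^2(0,t;L^2)$ by
  \[
    (J_sz)(s'):=1_{\{s'>s\}}\,2AB^{-1}(I-S(2\tau))^{-1}S(t-s')z.
  \]
  The spectral theorem and the inequality $x/(1-e^{-x})\leq1+x$ yield
  \[
    \int_0^tS(t-s')B(J_sz)(s')\,ds'=z,\qquad
    \norm{J_sz}_{\fH_t}^2\leq2\norm{z}_{E^{r+1}}^2
    +\tau^{-1}\norm{z}_{E^r}^2.
  \]
  We use \eqref{eq:cut} with $(p,\beta')=(r+1,\beta)$ and with
  $(p,\beta')=(r,\beta-1)$. In both cases the power of $2^i$ is
  $H+m/2-\beta<0$. By \eqref{eq:RM},
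  \[
    \sum_i\norm{J_s\chi_i\Pi_iR_s}_{\fH_t}
    \lesssim\vartheta\tau^{\eps-2},\qquad
    \sum_i\norm{J_s\chi_i\Pi_iM_s}_{\mathrm{HS}(L^2,\fH_t)}
    \lesssim\vartheta\tau^{\eps-3/2}.
  \]
  Moreover $\norm{z_0}_\beta\lesssim\norm{v_0}_\alpha+\delta$.
  Therefore the series
  \[
    h:=\sum_i\Bigl(J_0\chi_i\Pi_iz_0+\int_0^tJ_s\chi_i\Pi_iR_s\,ds
    +\int_0^tJ_s\chi_i\Pi_iM_s\,dW(s)\Bigr)
  \]
  converges in $L^2(\Omega;\fH_t)$, and
  $\E\norm{h}^2_{\fH_t}\lesssim\norm{v_0}_\alpha^2+\delta^{2\eps}$.
  The process $h$ is adapted, because $J_sz$ vanishes on $[0,s]$. If
  $Z$ denotes the sum of the last three terms of \eqref{eq:dec}, then
  \[
    \int_0^tS(t-s)Bh(s)\,ds=\sum_i\chi_i\Pi_iZ
    \qquad\text{in }L^2(\Omega;E^{r+1}).
  \]

  By L\'evy's characterization, $\widetilde W:=\int_0^\cdot O\,dW$ is
  a cylindrical Wiener process. Set
  \[
    \tilde v:=\int_0^tS(t-s)B\bigl(d\widetilde W(s)+h(s)\,ds\bigr).
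  \]
  On $\Omega_\Lambda$ one has $Z\in\cC^\alpha$, hence
  $\sum_i\pi(\chi_i\Pi_iZ)=\sum_i\pi\Pi_iZ=\pi Z$, and so
  $\pi\tilde v=\pi v^\delta(t)$. By Girsanov's theorem, the entropy of
  the law of $\widetilde W+\int_0^\cdot h$ relative to that of
  $\widetilde W$ is at most $\frac12\E\norm{h}^2_{\fH_t}$ (F\"ollmer's
  inequality, see \cite{Leh}). Relative entropy does not increase
  under measurable maps, and the claim follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:eq}]
  By the Markov property and proposition~\ref{prop:wp}, it suffices to
  consider $v_0\in\cC^\alpha$ and $t\leq1$. For a Borel function
  $\phi$ with values in $[0,1]$ put $p_t\phi(v_0):=\E\phi(\pi v(t))$.
  The entropy inequality and proposition~\ref{prop:ent} with
  $\delta=t$ give, for every $\lambda>0$,
  \begin{equation}
    \label{eq:ui}
    p_t\phi(v_0)\leq\P(\Omega_\Lambda^c)+\frac1\lambda
    \Bigl(C(\Lambda,t)+e^\lambda\int\phi\,d\pi_*\mu_t\Bigr).
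  \end{equation}
  Letting $\lambda\to\infty$ and then $\Lambda\to\infty$, we see that
  the law of $\pi v(t)$ is absolutely continuous with respect to
  $\pi_*\mu_t$.

  Next, $p_t1_\Gamma$ is continuous on $\cC^\alpha$ for every Borel
  set $\Gamma$. In fact, by lemma~\ref{lm:map}, $p_t\phi$ is
  continuous if $\phi$ is, and $\P(\Omega_\Lambda^c)\to0$ uniformly
  along any convergent sequence of initial data. It is then enough to
  approximate $1_\Gamma$ in $L^1(\pi_*\mu_t)$ by continuous functions
  $\phi$ and to apply \eqref{eq:ui} to $\abs{1_\Gamma-\phi}$.

  Assume now that $p_t1_\Gamma(v_0)=0$, and let $0<\delta<t$. Then
  $\E\,p_\delta1_\Gamma(v(t-\delta))=0$. Since $v(t-\delta)$ has full
  support, $p_\delta1_\Gamma$ vanishes identically. Consider
  $v^\delta$ \emph{started from zero}. We have
  \[
    \P(\pi v^\delta(t)\in\Gamma)=\E\,p_\delta1_\Gamma(X^0(t-\delta))=0,
  \]
  so proposition~\ref{prop:ent} and Pinsker's inequality give
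  \[
    \pi_*\mu_t(\Gamma)\leq\P(\Omega_\Lambda^c)+C(\Lambda,t)\delta^\eps.
  \]
  As long as $\norm{v^\delta}_\alpha\leq\Lambda$, one has
  $\norm{v^\delta-X^0}_\alpha\lesssim\delta^{1/2}$. Hence
  $\Omega_\Lambda^c\subset\{\norm{X^0}_\cX\geq\Lambda-1\}$ for small
  $\delta$. Letting $\delta\to0$ and then $\Lambda\to\infty$, we get
  $\pi_*\mu_t(\Gamma)=0$. Since $\mu_t$ is equivalent to $\mu$, the
  proof is complete.
\end{proof}


\section{Sets of critical or larger dimension}
\label{sec:sing}
Let $\mathscr{H}^{d_*}$ denote the $d_*$-dimensional Hausdorff
measure. We now prove the counterpart of theorem~\ref{thm:eq}.

\begin{thm}
  \label{thm:sing}
  Assume that $\sigma'\neq0$ almost everywhere. Let $K$ be a compact
  set with $\mathscr{H}^{d_*}(K)>0$, and let $t>0$. There is a Borel
  set $\Gamma\subset C(K)$ such that $\P(X(t)|_K\in\Gamma)=1$, while
  $\P(v(t)|_K\in\Gamma)=0$ for every $u_0$.
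\end{thm}

\subsection{Non-degenerate test measures}
Fix an integer $n_0\geq2H+d+100$, and let $\sP$ be the space of
polynomials on $\R^d$ of degree less than $n_0$. Let $\sA$ be the
weakly compact set of signed measures on the closed unit ball that
annihilate $\sP$ and have total variation at most one. For
$\lambda\in\sA$ define on $\R^d$
\begin{equation}
  \label{eq:pg}
  \varphi^\lambda_\tau:=e^{\tau\Delta}\lambda,\qquad
  \gamma^\lambda_\tau:=\tfrac12(-\Delta)^{-r-1}\varphi^\lambda_\tau
  =\frac1{2\Gamma(r+1)}\int_0^\infty s^r\varphi^\lambda_{\tau+s}\,ds.
\end{equation}
Taylor expansion of the heat kernel gives
\[
  \abs{\nabla^j\varphi^\lambda_\tau(y)}\lesssim
  \tau^{-(d+j)/2}(1+\tau)^{-n_0/2}e^{-c'\abs{y}^2/(1+\tau)}.
\]
Also $\norm{\varphi_\tau^\lambda}_{L^1}\leq1$ and $r-d/2=H-1>0$.
Setting $\varrho:=1+\abs{y}+\sqrt\tau$, we obtain, uniformly on $\sA$,
\begin{equation}
  \label{eq:ker}
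  \iint\varrho^{H+1}\abs{\varphi^\lambda}\lesssim1,\qquad
  \abs{\nabla^j\gamma^\lambda}\lesssim\varrho^{-100}\quad(j\leq2),
\end{equation}
where the integral is over $\tau>0$ and $y\in\R^d$. The same bounds
show that $\nabla^2\gamma^\lambda$ is continuous up to $\tau=0$, and
that
\[
  \fc(\lambda):=\iint\varphi^\lambda\abs{\nabla\gamma^\lambda}^2,\qquad
  \Theta_{jk}(\lambda):=\iint y_k\,\varphi^\lambda\,
  \partial_j\gamma^\lambda
\]
are weakly continuous on $\sA$. These two quantities will measure the
response to skewness and to strain. By Plancherel's theorem,
\begin{equation}
  \label{eq:skew}
  \int_{\R^d}\varphi_\tau^\lambda\,\nabla\gamma_\tau^\lambda\,dy=0.
\end{equation}
Similarly, after an integration by parts in the Fourier variable,
\[
  \Theta(\lambda)=\frac1{8(2\pi)^d}\int_{\R^d}
  \Bigl((2H+d)\frac{\omega\otimes\omega}{\abs{\omega}^2}-I\Bigr)
  \frac{\abs{\hat\lambda(\omega)}^2}{\abs{\omega}^{2H+d+2}}\,d\omega.
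\]
The matrix in parentheses has trace $2H$ and is bounded below by $-I$.
Consequently,
\begin{equation}
  \label{eq:Theta}
  \tr\Theta(\lambda)>0\quad\text{if }\lambda\neq0,\qquad
  \Theta(\lambda)\geq-\frac{\tr\Theta(\lambda)}{2H}\,I.
\end{equation}
We write $\ball(y,\ell)$ for closed balls and
$\Theta:\Theta'=\sum_{j,k}\Theta_{jk}\Theta'_{jk}$.

\begin{lemma}
  \label{lm:geo}
  For every $C_0$ there is $c_0>0$ with the following property. Let
  $\nu$ be a measure on the closed unit ball, of mass at least $1/2$,
  such that $\nu(\ball(y,\ell))\leq C_0\ell^{d_*}$ for all $y$ and
  $\ell$. Then some $\lambda\in\sA$ carried by $\supp\nu$ satisfies
  \[
    \fc(\lambda)\geq c_0\quad\text{if }H\leq2,\qquad
    \tr\Theta(\lambda)\geq c_0\quad\text{if }H>2.
  \]
\end{lemma}
\begin{proof}
  Let first $H>2$. The bounds on $\nu$ imply that $\supp\nu$ contains
  $\dim\sP+1$ points whose mutual distances are bounded below
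  independently of $\nu$. They carry an element of $\sA$ of total
  variation one. All such elements form a compact set not containing
  zero, so \eqref{eq:Theta} gives the claim.

  Let now $H\leq2$, and suppose that the claim fails along a sequence
  $(\nu_n)$. As $\fc$ is odd, the supremum of $\abs{\fc}$ over the
  elements of $\sA$ carried by $\supp\nu_n$ tends to zero. We may
  assume that $\nu_n$ converges weakly to a measure $\nu$, which
  satisfies the same bounds.

  \medskip\noindent\textsc{Step 1.} Let $p_{n,1},\dots,p_{n,k}$ be an
  orthonormal basis of the image of $\sP$ in $L^2(\nu_n)$. Passing to
  a subsequence, $k$ is constant and each $p_{n,j}\nu_n$ converges
  weakly. The limit has the form $q_j\nu$ with $q_j\in L^2(\nu)$,
  because $\abs{\int\phi p_{n,j}\,d\nu_n}\leq\norm{\phi}_{L^2(\nu_n)}$
  for continuous $\phi$. Let $\sQ$ be the span of the $q_j$. If $\phi$
  is continuous and orthogonal to $\sQ$, the measures
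  \[
    \Bigl(\phi-\sum_j\av{\phi,p_{n,j}}_{L^2(\nu_n)}\,p_{n,j}\Bigr)\nu_n
  \]
  are bounded, annihilate $\sP$, and converge weakly to $\phi\nu$.
  Hence $\phi\nu$ annihilates $\sP$ and $\fc(\phi\nu)=0$. Such $\phi$
  are dense in $\sQ^\perp$, since $\sQ$ is finite-dimensional. Thus
  the cubic form $\fc$ vanishes on the vector space
  $\sE:=\{\phi\nu:\phi\in\sQ^\perp\}$. By polarization,
  \begin{equation}
    \label{eq:pol}
    2\iint\varphi^{\lambda}\,\nabla\gamma^{\lambda}\cdot
    \nabla\gamma^{\lambda'}
    +\iint\varphi^{\lambda'}\abs{\nabla\gamma^{\lambda}}^2=0
    \qquad\forall\lambda,\lambda'\in\sE.
  \end{equation}

  \medskip\noindent\textsc{Step 2.} We let $\lambda$ concentrate at a
  point. Let $V_0\subset\supp\nu$ be compact with $\nu(V_0)>0$, and
  choose $\theta\in\mathopen]0,1[$ with $k\theta^{d_*}<1$. There are
  $x_n\in V_0$ and $\ell_n\to0$ such that $V_0\cap\ball(x_n,\ell_n)$
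  contains $k+1$ points at mutual distances at least $\theta\ell_n$.
  Otherwise, the part of $V_0$ in any small ball centred in $V_0$
  could be covered by $k$ such balls with radius smaller by the factor
  $\theta$, and iteration would give $\nu(V_0)=0$.

  Restrict $\nu$ to the balls of radius $\theta\ell_n/4$ around these
  $k+1$ points. Some linear combination $\lambda_n$ of the
  restrictions belongs to $\sE$ and has total variation one. Along a
  subsequence, $x_n\to x\in V_0$ and the images of $\lambda_n$ under
  $y\mapsto(y-x_n)/(2\ell_n)$ converge to some $\lambda\in\sA$. This
  limit is not zero, since $\lambda_n$ has constant sign on each of
  the separated balls.

  Apply \eqref{eq:pol} to $\lambda_n$ and a fixed $\lambda'\in\sE$. By
  \eqref{eq:skew} we can subtract $\nabla\gamma_\tau^{\lambda'}(x_n)$
  from $\nabla\gamma_\tau^{\lambda'}$ in the first integral. By
  scaling and \eqref{eq:ker}, that integral equals
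  \[
    (2\ell_n)^{2H+2}\bigl(\Theta(\lambda):
    \nabla^2\gamma_0^{\lambda'}(x)+o(1)\bigr).
  \]
  The second integral is
  $\lesssim\int_0^\infty\norm{\nabla\gamma_\tau^{\lambda_n}}_{C^0}^2
  \,d\tau\lesssim\ell_n^{4H}$. As $4H>2H+2$, we conclude that
  $\Theta(\lambda):\nabla^2\gamma_0^{\lambda'}(x)=0$ for all
  $\lambda'\in\sE$.

  By \eqref{eq:pg}, $\gamma_0^{\lambda'}$ is a fixed non-zero multiple
  of $g_H*\lambda'$, where $g_H(z)=\abs{z}^{2H}$ for $H<2$ and
  $g_2(z)=\abs{z}^4\log\abs{z}$. Therefore the continuous function
  \[
    k_x(y):=\Theta(\lambda):\nabla^2g_H(y-x)
  \]
  is orthogonal to $\sQ^\perp$, that is, it belongs to $\sQ$. For
  every unit vector $\omega$, \eqref{eq:Theta} gives
  \[
    \Upsilon(\omega):=\tr\Theta(\lambda)
    +(2H-2)\,\omega\cdot\Theta(\lambda)\omega
    \geq\frac1H\tr\Theta(\lambda)>0.
  \]
  For $s>0$, the value $k_x(x+s\omega)$ is
  $2Hs^{2H-2}\Upsilon(\omega)$ if $H<2$, and
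  $4s^2\log s\,\Upsilon(\omega)+O(s^2)$ if $H=2$. So $k_x$ vanishes at
  $x$, has constant sign near $x$, and
  $\abs{k_x(y)}/\abs{y-x}^2\to\infty$ as $y\to x$. It follows that
  $k_x$ is not of class $C^2$ along any regular smooth curve through
  $x$.

  \medskip\noindent\textsc{Step 3.} Among the connected embedded
  real-analytic submanifolds of $\R^d$ with positive $\nu$-measure,
  choose $V$ of least dimension. Since $d_*>2$, one has $\dim V\geq2$,
  so the complement $V'$ of a finite set in $V$ is connected. If
  $\phi$ is analytic on $V'$ and not identically zero, its zero set is
  $\nu$-null. Indeed, every zero has finite order, hence lies, in a
  chart, on one of the hypersurfaces
  $\{\partial^\beta\phi=0,\ \nabla\partial^\beta\phi\neq0\}$. These
  have countably many components, each $\nu$-null by the choice of
  $V$.

  Apply step~2 to $k+1$ disjoint compact subsets of $V\cap\supp\nu$ of
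  positive measure. We obtain distinct points $x_0,\dots,x_k\in V$
  with $k_{x_j}\in\sQ$. As $\dim\sQ\leq k$, a non-trivial combination
  $\sum_jt_jk_{x_j}$ vanishes $\nu$-almost everywhere. It is analytic
  on $V\setminus\{x_0,\dots,x_k\}$, so it vanishes on all of $V$. If
  $t_j\neq0$, the restriction of $k_{x_j}$ to $V$ is then analytic
  near $x_j$. This contradicts step~2.
\end{proof}

\subsection{Small-scale behaviour of the Malliavin derivatives}
Fix $t>0$ and a non-integer $\alpha=H-\eps>1$ with $0<\eps<1/4$. If
$H>2$ we also require $\alpha>2$. Let $v_0\in\cC^\alpha$. By
lemma~\ref{lm:map}, $v$ is a smooth function of $X|_{[0,t]}$ on an
open set $\mathcal{U}\subset\cX$ of full measure. We denote by $D_h$
the Malliavin derivative in the direction $h\in\fH:=L^2(\R;L^2)$, and
by $W(h)$ the Wiener integral of $h$. Functions on $\T$ are regarded
as periodic functions on $\R^d$.

For $x\in\T$, $0<\ell\leq1$ and $\lambda\in\sA$ set
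\begin{gather*}
  \av{z}:=\ell^{-H}\int z(x+\ell y)\,\lambda(dy),\qquad
  F:=\av{v(t)-X(t)},\\
  G:=\av{X(t)}=W(e),\qquad
  G'_k:=\ell^{-1}\av{S*\partial_kX(t)}=W(e'_k),
\end{gather*}
where the last equalities define $e,e_k'\in\fH$. Taylor's formula
gives $\abs{\av{z}}\lesssim\ell^{\beta-H}\norm{z}_\beta$ for
non-integer $\beta<n_0$. Moreover $v(t)-X(t)$ is a smooth function of
$X$ for the norm $\norm{\cdot}_{\alpha+1}$. Hence
\begin{equation}
  \label{eq:crude}
  G,\ G'_k=O(\ell^{-\eps}),\qquad F=O(\ell^{1-\eps}).
\end{equation}
These bounds hold locally uniformly on $\mathcal{U}$, and they also
hold for the first two Fr\'echet derivatives with respect to $X$.

In the next statement $v$, its derivatives and $b=b(v)$ are evaluated
at $(t,x)$. The symbol $\mathcal{R}$ stands for a linear combination
of the quantities $c(v)$, $a'(v)\partial_jv\,\partial_kv$ and
$b_jb_k$, with bounded deterministic coefficients that may depend on
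$\ell$, $\lambda$ and $t$, but not on $v_0$. Note that $\mathcal{R}$
involves only $v$ and $\nabla v$.

\begin{lemma}
  \label{lm:exp}
  Almost surely, as $\ell\to0$, uniformly in $x$ and $\lambda$,
  \[
    D_e^2F=\ell^H\bigl(2\fc(\lambda)a(v)+o(1)\bigr),\qquad
    D_eF=O(\ell^{\kappa-\eps}).
  \]
  If $H>2$, then also
  \begin{gather*}
    D_eF=\ell^2\bigl(2a(v)\,\Theta(\lambda):\nabla^2v
    +\mathcal{R}+o(1)\bigr),\\
    F=\ell\,b\cdot G'+O(\ell^{3/2-\eps}),\qquad D_{e'_k}b=O(\ell).
  \end{gather*}
\end{lemma}
\begin{proof}
  The argument is pathwise, and constants may depend on the path.

  \medskip\noindent\textsc{Step 1.} Put
  $\varphi(s,y):=\ell^{-H-d}e^{s-t}
  \varphi^\lambda_{(t-s)/\ell^2}((y-x)/\ell)$, so that
  \begin{equation}
    \label{eq:dual}
    \av{S*q(t)}=\int_0^t\!\!\int_{\R^d}q\,\varphi\,dy\,ds.
  \end{equation}
  Let $\gamma(s,y):=D_eX(s,y)=\E[X(s,y)G]$, which is
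  $\frac12A^{-r-1}$ applied to the periodization of $\varphi(s)$. It
  is obtained from \eqref{eq:pg} by inserting the factor
  $e^{-\ell^2(\tau+s)}$, rescaling and periodizing. Thus
  $\int\varphi\nabla\gamma\,dy=0$ for each $s$. The function
  $\ell^{-H}\gamma(t-\ell^2\tau,x+\ell y)$ converges to
  $\gamma_\tau^\lambda(y)$, together with its gradient, locally
  uniformly and uniformly in $\lambda$. Finally, for $j\leq2$ and
  $0\leq s\leq t$,
  \begin{equation}
    \label{eq:gam}
    \abs{\nabla^j\gamma(s,y)}\lesssim\ell^{H-j}
    \Bigl(1+\frac{\operatorname{dist}(x,y)+\sqrt{t-s}}{\ell}
    \Bigr)^{-100}.
  \end{equation}

  For integers $n\geq1$ introduce the norms
  \[
    \norm{z}_{(n)}:=\sup_{0\leq s\leq t}
    \Bigl(1+\frac{t-s}{\ell^2}\Bigr)^n
    \bigl(\norm{z(s)}_{C^0}+\ell\norm{\nabla z(s)}_{C^0}\bigr).
  \]
  If $\norm{q(s)}_{C^0}\leq(1+(t-s)/\ell^2)^{-n-1}$ for all $s$, the
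  gradient estimate for $S$ gives $\norm{S*q}_{(n)}\lesssim\ell^2$.
  Hence the operator $\cT z:=S*(N'(v)z)$ satisfies
  \begin{equation}
    \label{eq:T}
    \norm{\cT z}_{(n)}\lesssim\ell\norm{z}_{(n+1)},\qquad
    \norm{(I-\cT)^{-1}z}_{(n)}\lesssim\norm{z}_{(3n+1)}.
  \end{equation}
  To see the second bound, note that $(I-\cT)^{-1}$ is bounded on
  $C([0,t];C^1)$, so it has norm $O(\ell^{-2n-1})$ for
  $\norm{\cdot}_{(n)}$. Then write
  $(I-\cT)^{-1}=\sum_{j\leq2n}\cT^j+(I-\cT)^{-1}\cT^{2n+1}$.

  \medskip\noindent\textsc{Step 2.} Differentiation of the mild
  equation gives
  \[
    D_ev=(I-\cT)^{-1}\bigl(\gamma-S(\cdot)\gamma(0)\bigr),\qquad
    D_e^2v=(I-\cT)^{-1}S*N''(v)(D_ev,D_ev).
  \]
  By \eqref{eq:gam}, $\norm{\gamma}_{(50)}\lesssim\ell^H$ and
  $\norm{S(\cdot)\gamma(0)}_{(40)}\lesssim\ell^{H+3}$. By
  \eqref{eq:T},
  \begin{equation}
    \label{eq:Dv}
    \norm{D_ev-\gamma-\cT\gamma-\cT^2\gamma}_{(10)}\lesssim\ell^{H+3},
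    \qquad\norm{\cT^j\gamma}_{(10)}\lesssim\ell^{H+j}\quad(j\leq2).
  \end{equation}
  Since
  $N''(v)(z,z)=2a(v)\abs{\nabla z}^2+O(\abs{z}\abs{\nabla z}+z^2)$, it
  follows that
  \[
    \norm[\big]{D_e^2v-2S*(a(v)\abs{\nabla\gamma}^2)}_{(1)}
    \lesssim\ell^{2H+1}.
  \]
  Now $\abs{\av{z(t)}}\leq\ell^{-H}\norm{z}_{(1)}$. The formula for
  $D_e^2F$ follows from \eqref{eq:dual} by rescaling, using
  \eqref{eq:ker} and the uniform continuity of $v$.

  \medskip\noindent\textsc{Step 3.} By \eqref{eq:Dv},
  $D_eF=\av{\cT\gamma(t)}+\av{\cT^2\gamma(t)}+O(\ell^3)$, and the
  second term is $O(\ell^2)$. As $\int\varphi\nabla\gamma\,dy=0$,
  \[
    \av{\cT\gamma(t)}=\int_0^t\!\!\int_{\R^d}
    \Bigl(\bigl(b(s,y)-b(s,x)\bigr)\cdot\nabla\gamma
    +c(v)\gamma\Bigr)\varphi\,dy\,ds.
  \]
  Since $b$ is bounded in $\cC^{\alpha-1}$, this is
  $O(\ell^{\min(\alpha,2)})$, and so $D_eF=O(\ell^{\kappa-\eps})$.

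  Assume from now on that $H>2$. Then
  $\nabla b=2a(v)\nabla^2v+2a'(v)\nabla v\otimes\nabla v$ is
  continuous, and rescaling gives
  \[
    \av{\cT\gamma(t)}
    =\ell^2\bigl(2a(v)\Theta(\lambda):\nabla^2v+\mathcal{R}+o(1)\bigr).
  \]
  Let $\cT_0z:=S*(b(t,x)\cdot\nabla z)$. By the continuity of $b$ and
  \eqref{eq:gam}, $\norm{(\cT-\cT_0)\gamma}_{(2)}=o(\ell^{H+1})$. By
  \eqref{eq:dual} and \eqref{eq:ker},
  $\av{(\cT-\cT_0)\cT_0\gamma(t)}=o(\ell^2)$. Hence
  $\av{\cT^2\gamma(t)}=\av{\cT_0^2\gamma(t)}+o(\ell^2)$, and
  $\av{\cT_0^2\gamma(t)}$ has the form $\ell^2\mathcal{R}$. This
  proves the expansion of $D_eF$.

  \medskip\noindent\textsc{Step 4.} Let $s\in[t/2,t]$, and let $p$ be
  the Taylor polynomial of $v(s)$ at $x$ of degree
  $\lfloor\alpha\rfloor$. Since $2\alpha-2\geq\alpha$, near $x$ one
  has
  \[
    N(v(s))=N(p)+b(s,x)\cdot\nabla(v(s)-p)+O(\abs{y-x}^\alpha).
  \]
  Moreover $\norm{\nabla(v-X)(s)}_\alpha\lesssim1$. Therefore
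  $N(v(s))-b(s,x)\cdot\nabla X(s)$ differs on $\R^d$ from a polynomial
  of degree less than $\alpha$ by $O(\abs{y-x}^\alpha)$. The function
  $\varphi(s)$ annihilates such polynomials, and its $L^1$ norm is
  $O(\ell^{n_0-H})$ for $s\leq t/2$. Thus
  \[
    F=\int_0^tb(s,x)\cdot\int_{\R^d}\nabla X\,\varphi\,dy\,ds
    +O(\ell^{2-\eps}).
  \]
  On $[t/2,t]$ the field $b$ is $1/4$-H\"older continuous in time,
  uniformly in space. Indeed, $X$ and $\nabla X$ have this property by
  Kolmogorov's criterion, and $v-X$ is Lipschitz continuous in time
  with values in $C^1$. The inner integral is
  $\lesssim\int\abs{y-x}^{\alpha-1}\abs{\varphi}\,dy$. By
  \eqref{eq:ker}, replacing $b(s,x)$ with $b(t,x)$ therefore costs
  $O(\ell^{3/2-\eps})$, which proves the formula for $F$.

  Finally,
  $D_{e'_k}X(s)=-\ell^{-1}\int_0^tS(\abs{s-s'})\partial_k\gamma(s')\,ds'$
  is $O(\ell^{H-1})$ in $C([0,t];C^1)$, by \eqref{eq:gam}. The same
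  then holds for $D_{e'_k}v$, so $D_{e'_k}b=O(\ell)$.
\end{proof}

\subsection{Construction of the separating set}
Suppose that for each $n$ we are given finitely many disjoint balls
$\ball_i=\ball(x_i,\ell_i)$ with $\ell_i\leq1/n$, measures
$\lambda_i\in\sA$, and numbers $w_i$ with $\sum_iw_i^2\lesssim1$. The
dependence on $n$ is suppressed, and the objects of the previous
subsection acquire an index $i$.

\begin{lemma}
  \label{lm:ibp}
  \emph{(a)} One has $\sum_i\av{e_i,h}_\fH^2\lesssim\norm{h}_\fH^2$
  for all $h\in\fH$.

  \emph{(b)} Let $U_i$ be $C^1$ functions on $\mathcal{U}$ such that
  $\max_i(\abs{U_i}+\norm{U_i'})\to0$ locally uniformly as
  $n\to\infty$. Then $\sum_iw_i(U_iG_i-D_{e_i}U_i)\to0$ in
  probability.

  Both statements remain true with $e'_{i,k}$, $G'_{i,k}$ in place of
  $e_i$, $G_i$.
\end{lemma}
\begin{proof}
  (a) Let $j\in\{0,1\}$. The Sobolev embedding, the Bramble--Hilbert
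  lemma (see \cite{DS} for fractional orders) and scaling show that
  $\ell_i^{-j}\abs{\av{z}_i}$ is bounded by a constant times the
  Sobolev--Slobodeckij seminorm of order $r+1+j$ of $z$ on $\ball_i$.
  The balls being disjoint,
  \[
    \sum_i\ell_i^{-2j}\av{z}_i^2\lesssim\norm{z}_{E^{r+1+j}}^2.
  \]
  It remains to note that, by the spectral theorem, the maps
  \[
    h\mapsto\int_{-\infty}^tS(t-s)Bh(s)\,ds,\qquad
    h\mapsto\int_{-\infty}^t\min(t-s,t)\,\partial_kS(t-s)Bh(s)\,ds
  \]
  are bounded from $\fH$ to $E^{r+1}$ and to $E^{r+2}$, respectively.
  They equal $D_hX(t)$ and $D_h(S*\partial_kX)(t)$.

  (b) The set $\mathcal{U}$ is covered by countably many open balls
  whose doubles lie in $\mathcal{U}$ and carry uniform convergence.
  Let $\chi$ be a Lipschitz function equal to one on such a ball and
  supported inside its double. Then
  $\max_i\norm{\chi U_i}_{\mathbb{D}^{1,2}}\to0$. When $X$ lies in the
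  ball, the sum in the statement coincides with the Skorokhod integral
  of $\mathsf{u}:=\sum_iw_i\chi U_ie_i$. The second moment of this
  integral is at most $\E\norm{\mathsf{u}}^2+\E\norm{D\mathsf{u}}^2$
  (see \cite[\S1.3]{Nua}). By the dual form of (a), the latter is
  $\lesssim\sum_iw_i^2\norm{\chi U_i}^2_{\mathbb{D}^{1,2}}$, which
  tends to zero.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sing}]
  By the Markov property at time $t/2$, it is enough to find, for each
  $t>0$, one set $\Gamma$ that works for all $v_0\in\cC^\alpha$.

  \medskip\noindent\textsc{Step 1.} We use three classical facts (see
  \cite[chapters~2, 6 and~8]{Mat}). First, $K$ has a compact subset
  such that the restriction $\rho$ of $\mathscr{H}^{d_*}$ to it is
  non-zero and satisfies $\rho(\ball(x,\ell))\leq C_0\ell^{d_*}$ for
  all $x$ and $\ell$. Second, with the normalization of \cite{Mat},
  $\limsup_{\ell\to0}\ell^{-d_*}\rho(\ball(x,\ell))\geq1$ for
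  $\rho$-almost all $x$. Third, Vitali's covering theorem then
  provides, for each $n$, finitely many disjoint balls $\ball_i$ with
  \[
    \ell_i\leq\frac1n,\qquad\rho(\ball_i)\geq\frac12\ell_i^{d_*},\qquad
    \rho\Bigl(\T\setminus\bigcup_i\ball_i\Bigr)\leq\frac1n.
  \]
  Apply lemma~\ref{lm:geo} to the measures
  $\ell_i^{-d_*}\rho|_{\ball_i}$, rescaled to the unit ball, and call
  $\lambda_i$ the resulting elements of $\sA$. Then $\av{z}_i$ depends
  only on $z|_K$. Put $\Sigma_i:=\E G_i^2$ and
  \[
    P_i(y):=y^3-3\Sigma_iy\quad\text{if }H\leq2,\qquad
    P_i(y):=y^2-\Sigma_i\quad\text{if }H>2.
  \]
  For $\psi$ in a countable dense subset $\mathscr{D}$ of $C(\T)$
  define, on $C(K)$,
  \[
    Z_n^\psi(z):=\sum_iw_iP_i(\av{z}_i),\qquad
    w_i:=\psi(x_i)\rho(\ball_i)\ell_i^{-\kappa}.
  \]
  Because $d_*=2\kappa$, both $\sum_iw_i^2$ and
  $\sum_i\abs{w_i}\ell_i^\kappa$ are bounded in $n$.

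  \medskip\noindent\textsc{Step 2.} Write $U\approx\widetilde U$ if
  $\sum_iw_i(U_i-\widetilde U_i)\to0$ in probability. Terms that are
  $o(\ell^\kappa)$ uniformly in $i$ are $\approx0$. We apply
  lemma~\ref{lm:ibp}(b) repeatedly. Its hypothesis follows each time
  from \eqref{eq:crude} and the boundedness of $\norm{e_i}_\fH$.

  Let $H\leq2$. Then $(G^2-\Sigma)F\approx GD_eF\approx D_e^2F$ and
  $GF^2\approx2FD_eF$. By \eqref{eq:crude} and lemma~\ref{lm:exp},
  $FD_eF$ and $F^3$ are $o(\ell^\kappa)$. Hence
  \[
    P(G+F)-P(G)=3(G^2-\Sigma)F+3GF^2+F^3
    \approx6\ell^\kappa\fc(\lambda)a(v).
  \]
  Let $H>2$. Then $GF\approx D_eF$ and, by lemma~\ref{lm:exp},
  \[
    F^2\approx\ell^2\sum_{j,k}b_jb_kG'_jG'_k
    \approx\ell^2\sum_{j,k}\bigl(b_jb_k\av{e'_j,e'_k}_\fH
    +G'_jD_{e'_k}(b_jb_k)\bigr)\approx\ell^2\mathcal{R}.
  \]
  Hence
  \[
    P(G+F)-P(G)=2GF+F^2\approx
    \ell^\kappa\bigl(4a(v)\,\Theta(\lambda):\nabla^2v+\mathcal{R}\bigr).
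  \]

  \medskip\noindent\textsc{Step 3.} Regard $\fc(\lambda_i)$,
  $\Theta(\lambda_i)$ and the coefficients of $\mathcal{R}_i$ as step
  functions, constant on each $\ball_i$ and zero elsewhere. Along a
  subsequence independent of $v_0$ and $\psi$, they converge weakly*
  in $L^\infty(\rho)$. We denote the limits by a bar. Then
  $\rho$-almost everywhere $\bar\fc\geq c_0$ if $H\leq2$, and
  $\tr\bar\Theta\geq c_0$ if $H>2$. By step~2,
  \begin{equation}
    \label{eq:lim}
    Z_n^\psi(v(t))-Z_n^\psi(X(t))\longrightarrow
    \int\psi\,\mathfrak{m}\,d\rho\qquad\text{in probability},
  \end{equation}
  where
  \[
    \mathfrak{m}:=\begin{cases}
      6\,\bar\fc\,a(v(t)),&H\leq2,\\
      4a(v(t))\,\bar\Theta:\nabla^2v(t)+\bar{\mathcal{R}},&H>2.
    \end{cases}
  \]
  Apply theorem~\ref{thm:eq} to a single point $x$. It shows that
  $v(t,x)$ has a density. If $H>2$, it shows that
  $(v,\nabla v,\nabla^2v)(t,x)$ has a density on the product of
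  $\R\times\R^d$ and the symmetric matrices. Here we use that the
  corresponding Gaussian vector is non-degenerate, because a non-zero
  polynomial cannot vanish on $\mathbb{Z}^d$.

  Now $a\neq0$ almost everywhere, $\bar\Theta(x)$ is deterministic and
  symmetric, and $\bar{\mathcal{R}}(x)$ is a function of
  $(v,\nabla v)(t,x)$. It follows that $\P(\mathfrak{m}(x)=0)=0$ for
  $\rho$-almost every $x$. By Fubini's theorem, almost surely the
  limit in \eqref{eq:lim} is non-zero for some $\psi\in\mathscr{D}$.

  \medskip\noindent\textsc{Step 4.} The variable $Z_n^\psi(X(t))$ is
  the multiple Wiener integral of $\sum_iw_ie_i^{\otimes p}$, where
  $p\in\{2,3\}$ is the degree of $P_i$. By lemma~\ref{lm:ibp}(a),
  \[
    \norm[\Big]{\sum_iw_ie_i^{\otimes p}}^2
    \leq\sum_iw_i^2\sum_j\abs{\av{e_i,e_j}_\fH}^p\lesssim1.
  \]
  If $h\in\fH$ involves finitely many Fourier modes, then
  $\av{e_i,h}_\fH=O(\ell_i^{n_0-H})$, so that
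  $\sum_iw_i\av{e_i,h}_\fH^p\to0$. Thus $Z_n^\psi(X(t))\to0$ weakly in
  $L^2(\Omega)$.

  Enumerate $\mathscr{D}=\{\psi_j\}$ and choose $n_k$ inductively so
  that
  \[
    \abs[\big]{\E\,Z_{n_k}^{\psi_j}(X(t))\,Z_{n_l}^{\psi_j}(X(t))}
    \leq2^{-k}\qquad\forall j,l<k.
  \]
  The averages $\bar Z_k^\psi:=k^{-2}\sum_{l\leq k^2}Z_{n_l}^\psi$
  satisfy $\E\,\bar Z_k^\psi(X(t))^2\lesssim k^{-2}$ for each $\psi$.
  Therefore the set
  \[
    \Gamma:=\bigl\{z\in C(K):\ \bar Z_k^\psi(z)\to0\text{ for all }
    \psi\in\mathscr{D}\bigr\}
  \]
  contains $X(t)|_K$ almost surely. On the other hand,
  \eqref{eq:lim} shows that
  $\bar Z_k^\psi(v(t))\to\int\psi\,\mathfrak{m}\,d\rho$ in
  probability. By step~3, $\P(v(t)|_K\in\Gamma)=0$.
\end{proof}


\section{Reaction-diffusion equations}
\label{sec:main}
We now return to the solution of \eqref{eq:u}. Let $\mu^\sigma$ be the
law on $C(\T)$ of the field $x\mapsto\Phi^{-1}(X(0,x))$, and let
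$\mu_K^\sigma$ be its marginal on $C(K)$. These measures do not depend
on $f$, $u_0$ or $t$.

\begin{thm}
  \label{thm:main}
  Assume hypothesis~\ref{hyp:1}. Let $t>0$, let $K\subset\T$ be
  compact, and let $d_*=\min(2r+2-d,4)$.
  \begin{itemize}
  \item[\emph{(a)}] If the upper box dimension of $K$ is less than
    $d_*$, the law of $u(t)|_K$ is equivalent to $\mu_K^\sigma$.
  \item[\emph{(b)}] If $\mathscr{H}^{d_*}(K)>0$ and $\sigma'\neq0$
    almost everywhere, the law of $u(t)|_K$ and $\mu^\sigma_K$ are
    mutually singular.
  \item[\emph{(c)}] The law of $u(t)$ on $C(\T)$ is equivalent to
    $\mu^\sigma$ if $d\leq2$, or if $d=3$ and $r>2$. In all other
    cases it is singular with respect to $\mu^\sigma$, provided that
    $\sigma'\neq0$ almost everywhere.
  \end{itemize}
  The same statements hold with the law of $u(t)$ replaced by any
  invariant probability measure of \eqref{eq:u} on $C(\T)$.
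\end{thm}
\begin{proof}
  Composition with $\Phi$ is a homeomorphism of $C(K)$, so (a) and (b)
  follow from theorems~\ref{thm:eq} and~\ref{thm:sing}. For (c), note
  that $d<d_*$ if and only if $d\leq3$ and $r>d-1$. When $d\leq2$ the
  last inequality follows from $r>d/2$. If $d\geq d_*$, then
  $\mathscr{H}^{d_*}(\T)>0$.

  An invariant measure is a mixture over $u_0$ of the laws of $u(1)$.
  Equivalence to a fixed measure passes to mixtures. So does
  singularity here, because the set $\Gamma$ of theorem~\ref{thm:sing}
  does not depend on $u_0$.
\end{proof}

\begin{example}
  Let $f(z)=z-z^3$, $\sigma(z)=\sqrt{1+z^2}$, and $B=A^{-m}$ with an
  integer $m>d/4$. This is the periodic version of the noise in the
  example of \cite{MQ}. Then $\mu^\sigma$ is the law of $\sinh X(0)$.
  In dimension two the law of $u(t)$ is equivalent to $\mu^\sigma$ for
  every $m$. In dimension three it is singular for $m=1$, which is
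  exactly critical, and equivalent for $m\geq2$. In dimension four and
  higher it is singular for every $m$.
\end{example}

\begin{rmk}
  Let $\sigma'\neq0$ almost everywhere. If $K$ is a compact smooth
  submanifold, or more generally an Ahlfors regular set, the theorem
  is a dichotomy: equivalence holds if $\dim K<d_*$, and singularity
  otherwise. Since $d_*>2$, equivalence always holds on compact smooth
  curves and surfaces, in every ambient dimension. For finite $K$,
  part (a) says that $(u(t,x_1),\dots,u(t,x_n))$ has an almost
  everywhere positive density.
\end{rmk}

\begin{rmk}
  Some condition on $\sigma$ is needed in (b), as the case $\sigma=1$,
  $f=0$ shows. We have used periodic boundary conditions, smooth
  coefficients and the explicit form of $B$, whereas the one-point
  result of \cite{MQ} allows bounded domains, Lipschitz continuous
  $\sigma$ and more general covariances. We make no claim in those
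  settings, nor for $r\leq d/2$.
\end{rmk}

\end{document}
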